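\documentclass[pre,twocolumn,aps,floatfix,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\title{Exact excess free energy of liquids at disordered walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact expression for the excess free energy, $\gamma$, of a binary Lennard-Jones liquid at a wall made of its own frozen particles. At every temperature and density $\gamma=(w+TI)/2$, where $w$ is the interaction energy and $I$ the mutual information per unit area across a plane in the bulk. The wall always lowers the entropy. The negative $\gamma$ found in simulations is therefore an energetic effect, contrary to its published interpretation. For the Kob-Andersen mixture at the simulated density we prove that the orientation-averaged $\gamma$ changes sign. It grows as $T^{2/3}$, with an explicit coefficient, at high temperature and lies below $-\epsilon_{\rm AA}/\sigma_{\rm AA}^2$ at low temperature.
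\end{abstract}

\maketitle

Walls made by freezing part of an equilibrium configuration are widely used to search for growing length scales in glass-forming liquids~\cite{scheidler,kob2012,berthier,gradenigo}. Their appeal is that, on average over the walls, the mobile particles have exactly the bulk distribution~\cite{scheidler,krakoviack}.

Such a wall nevertheless has an excess free energy $\gamma$. Benjamin and Horbach computed it by thermodynamic integration for the Kob-Andersen (KA) mixture at density $\rho=1.204$~\cite{bh2014}. They found $\gamma>0$ at high temperature and $\gamma\approx-1.2$ at $T=0.53$. For crystals they later found $\gamma>0$ with repulsive potentials, and a sign change with density for a Lennard-Jones potential~\cite{bh2015}. Both papers take the excess energy to vanish and conclude that a negative $\gamma$ is a gain in entropy. To our knowledge, these observations have remained without a theory.

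Here we determine $\gamma$ exactly in terms of bulk quantities, for the protocol of Ref.~\cite{bh2014} and for each wall realization. We prove that the excess entropy per area is strictly negative at all temperatures and densities. We then obtain the high-temperature law for $\gamma$ and prove the sign change for the KA mixture. Our starting point is a relation between mutual information and partition functions with fixed boundaries, used for lattice spins by Wilms, Troyer and Verstraete~\cite{wilms}. The upper bounds below are related to the area laws of Wolf {\it et al.}~\cite{wolf}.

{\it {\underline{Model Potential.-}}} The KA potential~\cite{ka} is $u_{ab}(r)=\epsilon_{ab}\varphi(r/\sigma_{ab})$, with
\begin{equation}
\varphi(s)=4(s^{-12}-s^{-6})+\varphi_0
\end{equation}
for $s<2.5$ and $\varphi=0$ beyond. The shift $\varphi_0\simeq0.01632$ makes $\varphi$ continuous. For AA, AB and BB pairs, $\epsilon_{ab}=1,1.5,0.5$ and $\sigma_{ab}=1,0.8,0.88$. The range is $R=2.5$, the densities are $\rho_{\rm A}=0.8\rho$ and $\rho_{\rm B}=0.2\rho$, and $\beta=1/T$. The box is periodic, with volume $V$ and sides of at least $4R$.

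We write $u^\pm=\max(\pm u,0)$, and $D(P\|Q)=\langle\ln(P/Q)\rangle_P$ for the relative entropy. The positive constants $c$ and $C$ may change from line to line but never depend on the box. When $T\to0$ or $T\to\infty$ is discussed, they do not depend on $T$ either.

We repeatedly use stability~\cite{ruelle}. Let $v_{ab}(r)$ be bounded below, vanish for $r\ge2R$, and exceed $cr^{-k}$ near $r=0$, with $k>3$. Then any $N$ particles obey
\begin{equation}
\sum_{i<j}v_{ij}\ge-CN. \label{stab}
\end{equation}
We recall the minimal-distance proof (cf.~Ref.~\cite{blanc}), since we later need it with explicit numbers. Delete, one at a time, particles whose total interaction is non-negative. This never raises the sum. If the remaining particles have minimal distance $\delta$, each has at most $(1+2b/\delta)^3$ neighbors within a distance $b$. A member of the closest pair would have positive energy for small $\delta$, because $k>3$. Thus $\delta\ge c$, and Eq.~(\ref{stab}) follows.

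The bulk distribution is $P=e^{-\beta U}/\Xi$, with averages $\langle\cdots\rangle$. An integral $\int dX$ over configurations includes the sum over particle numbers, with weights $\prod_a\zeta_a^{N_a}/N_a!$. The fugacities $\zeta_a$ that give the densities $\rho_a$ minimize $V^{-1}\ln\Xi-\sum_a\rho_a\ln\zeta_a$. This function is strictly convex in $\ln\zeta_a$, and by Eq.~(\ref{stab}) it is at most $C$ at $\zeta_a=1$. A trial state with particles near randomly occupied sites of a fine lattice gives $V^{-1}\ln\Xi\ge\sum_a\rho_a'\ln\zeta_a-C$ for any fixed $\rho_a'>0$. Hence the minimizer exists and is unique, and at fixed $T$ the $\ln\zeta_a$ are bounded independently of the box.

To form the walls, we cut the box into equal slabs of thickness at least $2R$ by parallel planes with normal ${\bf n}$ and total area ${\cal A}$. Alternate slabs form two regions, $\Lambda_1$ and $\Lambda_2$. The simplest case is two planes normal to the $z$ axis. In a large cube any rational direction is possible. With configurations $X$ in $\Lambda_1$ and $Y$ in $\Lambda_2$, the energy is $U(X)+U(Y)+W(X,Y)$. Freezing $Y$ and confining the mobile centers to $\Lambda_1$ gives
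\begin{equation}
\Xi_1(Y)=\int dX\,e^{-\beta[U(X)+W(X,Y)]},
\end{equation}
and freezing $X$ gives $\Xi_2(X)$. Together, these two confined systems have the volume and the mean particle numbers of the bulk, and a wall area $2{\cal A}$. We therefore define
\begin{equation}
\Delta F=-T\ln\frac{\Xi_1(Y)\,\Xi_2(X)}{\Xi},\qquad
\gamma=\frac{\langle\Delta F\rangle}{2{\cal A}}. \label{def}
\end{equation}

{\it {\underline{Method.-}}} We proceed in two steps. The first expresses Eq.~(\ref{def}) through bulk quantities. The second shows that the protocol of Ref.~\cite{bh2014}, which fixes the particle numbers and takes both walls from a single slab, measures the same $\gamma$.

For the first step, note that the marginals of $P$ are $P_1(X)=e^{-\beta U(X)}\Xi_2(X)/\Xi$ and $P_2(Y)=e^{-\beta U(Y)}\Xi_1(Y)/\Xi$. For every realization, therefore,
\begin{equation}
\Delta F=W(X,Y)+T\ln\frac{P(X,Y)}{P_1(X)P_2(Y)}. \label{point}
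\end{equation}
All terms have finite averages by Eq.~(\ref{stab}), and we obtain
\begin{equation}
\gamma=\tfrac12(w+TI), \label{main}
\end{equation}
with $w=\langle W\rangle/{\cal A}$ and $I=D(P\|P_1P_2)/{\cal A}$. By translation invariance, a pair with separation ${\bf r}$, $r<R$, is cut by a plane with probability ${\cal A}|{\bf n}\cdot{\bf r}|/V$. Thus
\begin{equation}
w=\frac1V\Big\langle\sum_{i<j}|{\bf n}\cdot{\bf r}_{ij}|\,u_{ij}\Big\rangle. \label{w}
\end{equation}
For isotropic pair distributions $g_{ab}$ this equals $\pi\sum_{ab}\rho_a\rho_b\int r^3g_{ab}u_{ab}\,dr$. Equations~(\ref{point}) and (\ref{main}) also hold if all three partition functions are restricted to a given set of configurations $(X,Y)$. They thus cover a supercooled liquid defined by excluding crystalline configurations.

For the second step, we fix the cross section $A=L_xL_y$ and divide the box into $m$ layers of thickness $R$. In Ref.~\cite{bh2014}, two adjacent bulk layers $\xi$ and $\eta$ are frozen and moved to the left and right ends of the box. We treat the very short-ranged flat wall of that work as hard. The measured quantity is $-T\ln[Z(\xi,\eta)/Z_{\rm per}]$, which compares the confined and periodic canonical partition functions at the same $N_a=\rho_amAR+O(1)$. We show that as $m\to\infty$ it tends to
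\begin{equation}
\Delta F_\infty=W(\xi,\eta)+T\ln\frac{p_0(\xi,\eta)}{p(\xi)p(\eta)}, \label{protocol}
\end{equation}
and that $\langle\Delta F_\infty\rangle/2A$ is the long-box limit of Eq.~(\ref{def}). Here $p$ is the distribution of one layer in the infinitely long bulk, and $p_k$ is that of two layers with $k$ layers between them.

The transfer kernel between adjacent layers is
\begin{equation}
K(X,Y)=e^{-\beta[U(X)/2+W(X,Y)+U(Y)/2]}.
\end{equation}
Each pair contributes at least $u^+/2-u^-=|u|/4+(u^+-5u^-)/4$ to the square bracket. Equation~(\ref{stab}) then gives
\begin{equation}
K(X,Y)\le G(X\cup Y)\le G(X)G(Y), \label{G}
\end{equation}
where $G=\exp(CN-\beta\sum_{i<j}|u_{ij}|/4)$. All positive powers of $G$ are integrable, so $K$ is a Hilbert-Schmidt kernel. It is also positive almost everywhere. By Jentzsch's theorem~\cite{schaefer}, such a kernel has an algebraically simple eigenvalue $\lambda>0$ that exceeds all others in modulus, with positive right and left eigenfunctions $\psi$ and $\tilde\psi$. We set $\int\tilde\psi\psi=1$ and $\hat K=K/\lambda$. Splitting off the first and last factors of $\hat K^k$ shows that
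\begin{equation}
\begin{split}
\hat K^k(\xi,\eta)&\le CG(\xi)G(\eta),\\
\hat K^k(\xi,\eta)&\to\psi(\xi)\tilde\psi(\eta)\quad(k\to\infty),
\end{split} \label{conv}
\end{equation}
locally uniformly in the fugacities. The bulk layers form a Markov chain with $p=\tilde\psi\psi$ and $p_k(\xi,\eta)=\tilde\psi(\xi)\hat K^{k+1}(\xi,\eta)\psi(\eta)$.

Since $\lambda$ is simple and isolated, it and its eigenfunctions are analytic in $\beta$ and $\ln\zeta_a$. The Hessian $\Sigma$ of $\ln\lambda$ in the variables $\ln\zeta_a$ is the asymptotic covariance per layer of ${\bf N}=(N_{\rm A},N_{\rm B})$. It is positive definite: given the even layers, the odd layers are independent, and every non-zero linear combination of $N_{\rm A}$ and $N_{\rm B}$ fluctuates in each of them. As $m^{-1}\ln{\rm Tr}K^m\to\ln\lambda$, the finite-box fugacities converge to the unique solution of $\partial\ln\lambda/\partial\ln\zeta_a=\rho_aAR$. We use this solution.

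Let $K_\theta(X,Y)=K(X,Y)e^{i\theta\cdot{\bf N}(Y)}$, with $\theta\in[-\pi,\pi]^2$. Fourier inversion gives
\begin{equation}
\frac{Z(\xi,\eta)}{Z_{\rm per}}=e^{\beta E}\,
\frac{\int d^2\theta\,e^{-i\theta\cdot{\bf N}}(K_\theta^mK)(\xi,\eta)}
{\int d^2\theta\,e^{-i\theta\cdot{\bf N}}\,{\rm Tr}K_\theta^m}, \label{fourier}
\end{equation}
where $E=[U(\xi)+U(\eta)]/2$. We evaluate this by Nagaev's spectral method~\cite{nagaev}.

Suppose $K_\theta f=\lambda'f$ with $f\ne0$ and $|\lambda'|\ge\lambda$. Then $\lambda|f|\le|K_\theta f|\le K|f|$, and integration against $\tilde\psi$ forces equality. Hence $e^{i\theta\cdot{\bf N}}f$ has constant phase, and so has $f=K_\theta f/\lambda'$. This requires $\theta=0$. Outside any neighborhood of $\theta=0$, the spectral radius of $K_\theta$ is thus uniformly below $\lambda$. Both integrands are then exponentially smaller than $\lambda^m$, as is seen by again splitting off two factors.

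Near $\theta=0$ the leading eigenvalue obeys
\[
\ln(\lambda_\theta/\lambda)=iAR\sum_a\theta_a\rho_a-\tfrac12\theta\cdot\Sigma\theta+O(|\theta|^3).
\]
Its linear term cancels the phase $e^{-i\theta\cdot{\bf N}}$ up to $O(|\theta|)$. After scaling $\theta$ by $m^{-1/2}$, the two integrals have the same Gaussian factor, with amplitudes $\lambda\psi(\xi)\tilde\psi(\eta)$ and $1$. Therefore
\begin{equation}
\Delta F_\infty=-E-T\ln[\lambda\psi(\xi)\tilde\psi(\eta)], \label{add}
\end{equation}
which is Eq.~(\ref{protocol}).

Now apply Eq.~(\ref{def}) to a box of $2m$ layers cut into halves, so that ${\cal A}=2A$. This gives
\[
2A\gamma=\tfrac T2\ln{\rm Tr}\hat K^{2m}-\big\langle E+T\ln[\lambda\hat K^{m+1}(\xi,\eta)]\big\rangle,
\]
where the average has the weight $\hat K^{m+1}(\xi,\eta)\hat K^{m-1}(\eta,\xi)/{\rm Tr}\hat K^{2m}$. By Eq.~(\ref{conv}) and $|t\ln t|\le1+t^2$, dominated convergence applies. The limit is the average of Eq.~(\ref{add}) with weight $p(\xi)p(\eta)$. Since Eq.~(\ref{add}) is a function of $\xi$ plus a function of $\eta$, this equals its average with weight $p_0$, as claimed. By Eq.~(\ref{G}), $w$ converges in the same way, and hence so does $I$. Bounds that hold uniformly in the box therefore apply to the protocol of Ref.~\cite{bh2014}.

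{\it{\underline{Results.-}}} (i) {\it Per unit wall area, the excess energy is $w/2$ and the excess entropy is $-I/2$. At every $T$ and $\rho$,}
\begin{equation}
0<c(T,\rho)\le I\le2R\,|s_{\rm ex}|. \label{Ibounds}
\end{equation}
Here $s_{\rm ex}=-D(P\|\Pi)/V$ is the bulk entropy density relative to the ideal gas $\Pi$ with the same densities.

The two confined systems have mean energies $\langle U(X)+W\rangle$ and $\langle U(Y)+W\rangle$. Their sum exceeds the bulk energy by $\langle W\rangle$, and Eq.~(\ref{main}) then gives the entropy. For Eq.~(\ref{protocol}) the result is the same. Its excess energy is $\partial_\beta(\beta\Delta F_\infty)$ at fixed wall and densities, and the logarithmic derivative of a normalized distribution has zero mean.

This explains why a bulk-like energy profile does not imply zero excess energy. The integration in Ref.~\cite{bh2014} switches off one set of bonds across the periodic boundary and switches on two sets, one at each wall. A bulk-like profile assigns half of each wall bond to the mobile particle, whereas the Hamiltonian contains the whole bond. The measured $\gamma\approx-1.2$ implies an excess energy below this value and a loss of entropy. For repulsive potentials $w\ge0$, so Eq.~(\ref{main}) excludes a negative $\gamma$, in agreement with Ref.~\cite{bh2015}.

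To prove the lower bound in Eq.~(\ref{Ibounds}), center at least $c{\cal A}$ balls of diameter $1/2$ on the planes, with gaps larger than $R$ between them. Let $O$ be the configuration outside the balls. By the chain rule~\cite{cover}, ${\cal A}I$ is at least the mutual information, conditional on $O$, between the parts of $X$ and $Y$ inside the balls. Given $O$ the balls are independent, so their contributions add.

In one ball, let $q_{st}$ be the conditional probabilities that its two halves are empty ($0$) or occupied ($1$). All pair energies in the ball exceed $1$, so $q_{00}q_{11}\le e^{-\beta}q_{10}q_{01}$. By data processing and Pinsker's inequality, $D(P\|Q)\ge\frac12\|P-Q\|_1^2$, the ball contributes at least
\[
8(q_{10}q_{01}-q_{00}q_{11})^2\ge8(1-e^{-\beta})^2(q_{10}q_{01})^2 .
\]
With probability at least $1/2$, the number of outside particles within range of the ball is at most $\frac{8\pi}{3}\rho(R+\frac14)^3$. Their potential is then bounded below in the ball, and bounded above in the concentric ball of half the radius. Since the $\ln\zeta_a$ are bounded, $q_{10},q_{01}\ge c$ on this event. Hence $I\ge c$.

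For the upper bound, note that $P/P_1P_2$ depends only on the particles within $R$ of the planes. Divide the box into a grid of equal cells, and let $S$ be the union of the cells that meet this zone. Denoting restrictions by subscripts, we have
\[
D(P_S\|\Pi_S)={\cal A}I+\sum_{j=1,2}D(P_{S\cap\Lambda_j}\|\Pi_{S\cap\Lambda_j})\ge{\cal A}I .
\]
We use Shearer's inequality for relative entropy~\cite{madiman}: if $\Pi$ is a product over cells and each cell lies in exactly $k$ of the sets $S_j$, then $\sum_jD(P_{S_j}\|\Pi_{S_j})\le kD(P\|\Pi)$. Applied to all grid translates of $S$, it gives $D(P_S\|\Pi_S)\le|S|\,|s_{\rm ex}|$. On refining the grid, $|S|\to2R{\cal A}$, which completes the proof.

(ii) {\it At every $T$ and $\rho$, $\gamma\le-\gamma_{\rm hw}$, where $\gamma_{\rm hw}$ is the excess free energy at bare hard walls on the same planes. As $T\to\infty$ at fixed $\rho$, uniformly in the box and in ${\bf n}$,}
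\begin{equation}
\begin{split}
\gamma&=\kappa\,T^{2/3}\,[1+O(T^{-1/4})],\\
\kappa&=\frac\pi8\,\Gamma(\tfrac23)\sum_{ab}\rho_a\rho_b\sigma_{ab}^4(4\epsilon_{ab})^{1/3}\simeq0.683\rho^2 .
\end{split} \label{high}
\end{equation}

Let $\Xi_0$ and $P_0$ be the partition function and distribution of one region with bare hard walls, at the bulk fugacities. Put $h(X)=\Xi_2(X)/\Xi_0$ and $\phi_t=\ln\langle h^t\rangle_{P_0}$. Then $\phi_1=\ln(\Xi/\Xi_0^2)=2\beta{\cal A}\gamma_{\rm hw}$ and $P_1=he^{-\phi_1}P_0$. The two regions are congruent, so $2\beta{\cal A}\gamma=\phi_1-2\langle\ln h\rangle$. Now $\langle\ln h\rangle-\phi_1=D(P_1\|P_0)\ge0$, while Jensen's inequality gives $\langle\ln h\rangle\le\ln\langle h\rangle=\phi_2-\phi_1$. Thus
\begin{equation}
3\phi_1-2\phi_2\le2\beta{\cal A}\gamma\le-\phi_1 , \label{sandwich}
\end{equation}
which contains the first claim.

Neither bound involves quenched disorder. For $t=1,2$, $\Xi_0^{t+1}e^{\phi_t}$ is the partition function of $\Lambda_1$ coupled to $t$ copies of $\Lambda_2$ that do not interact with each other. Similar replicated systems are used for R\'enyi entropies~\cite{stephan}. This system is stable, by Eq.~(\ref{stab}) applied to $u^+/2-u^-$ on $\Lambda_1$ and each copy in turn.

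We expand it in a Mayer series and use the tree-graph bound of Procacci and Yuhjtman~\cite{py}. If the energy of every subset of $n$ particles is at least $-C$ times its size, then
\[
\Big|\sum_{g}\prod_{ij\in g}(e^{-\beta u_{ij}}-1)\Big|
\le e^{\beta Cn}\sum_{\tau}\prod_{ij\in\tau}(1-e^{-\beta|u_{ij}|}),
\]
where $g$ runs over connected graphs and $\tau$ over the $n^{n-2}$ trees. Clusters within one region cancel in $\phi_t$, so every contributing tree has an edge that crosses a plane. For $f(r)$ of range $R$, integration over the two ends of such an edge gives $\pi{\cal A}\int r^3f\,dr$. For $f=1-e^{-\beta|u|}$ this is $O({\cal A}\beta^{1/3})$, and each further edge gives $O(\beta^{1/4})$. For $\zeta_a\le2\rho_a$ the $n$-particle term is thus at most $C^n{\cal A}\beta^{1/3+(n-2)/4}$. The series converges for small $\beta$, and
\begin{equation}
\begin{split}
\phi_t/{\cal A}&=-tJ+O(\beta^{7/12}),\\
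J&=\pi\sum_{ab}\zeta_a\zeta_b\int_0^\infty r^3(1-e^{-\beta u_{ab}})\,dr .
\end{split}
\end{equation}
Both sides of Eq.~(\ref{sandwich}) now give $2\beta\gamma=J+O(\beta^{7/12})$.

The same tree bound shows that the densities are $\zeta_a[1+e_a(\zeta)]$, with $e_a=O(\beta^{1/4})$. The continuous map $\zeta_a\mapsto\rho_a/[1+e_a(\zeta)]$ therefore has a fixed point with $\rho_a/2\le\zeta_a\le2\rho_a$. By uniqueness of the fugacities, $\zeta_a=\rho_a[1+O(\beta^{1/4})]$. Finally, $u_{ab}$ differs from $4\epsilon_{ab}(\sigma_{ab}/r)^{12}$ by $O(r^{-6})$, which changes $J$ by $O(\beta^{5/6})$. Equation~(\ref{high}) follows from $\int_0^\infty r^3(1-e^{-b/r^{12}})\,dr=\frac14\Gamma(\frac23)b^{1/3}$.

(iii) {\it At low temperature $\gamma$ becomes purely energetic. For $T\le1/4$, in every box and for every ${\bf n}$,}
\begin{equation}
0<\gamma-\frac w2\le R\rho\,T\,[3\ln(1/T)+C]. \label{energetic}
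\end{equation}

Let $\bar N=\rho V$, and let $M$ be the sum of $r_{ij}^{-12}$ over pairs closer than $2R$. Equation~(\ref{stab}), applied to $u-cr^{-12}$ cut off at $2R$, gives
\begin{equation}
M\le C(U+CN). \label{M}
\end{equation}
Take any distribution $Q$ with densities $\rho_a$ and finite $\langle M\rangle_Q$. Let $d_i$ be the smaller of $1$ and the nearest-neighbor distance of particle $i$. Displace each particle independently and uniformly in a ball of radius $Td_i$, and call the resulting distribution $Q'$.

Every pair distance changes by a factor between $1-2T$ and $1+2T$. Since $u$ is continuous and $|u'|\le Cr^{-13}$, the energy changes by at most $CTM$. The balls are disjoint, so for a given initial configuration the relative entropy with respect to $\Pi$ is $\bar N-\sum_i\ln(\frac{4\pi}3\rho_{a_i}T^3d_i^3)$. Moreover, $\sum_i\ln(1/d_i)\le2M$ and $D$ is convex. The distribution $P$ minimizes $\langle U\rangle+TD(\,\cdot\,\|\Pi)$ at given densities, and comparison with $Q'$ yields
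\begin{equation}
\begin{split}
\langle U\rangle+TD(P\|\Pi)\le{}&\langle U\rangle_Q+3\bar NT\ln(1/T)\\
&+CT(\bar N+\langle M\rangle_Q).
\end{split} \label{jitter}
\end{equation}
Choosing for $Q$ a randomly occupied lattice gives $\langle U\rangle\le C\bar N$, and hence $\langle M\rangle\le C\bar N$ by Eq.~(\ref{M}). Choosing next $Q=P$ gives $|s_{\rm ex}|\le\rho[3\ln(1/T)+C]$. Equations~(\ref{main}) and (\ref{Ibounds}) now imply Eq.~(\ref{energetic}).

It remains to find the sign of $w$. The equilibrium state at low $T$ may be anisotropic, so we average over wall orientations and denote this average by a bar. We use a finite list of rational normals such that $\overline{|{\bf n}\cdot{\bf e}|}$ is within $\alpha$ of $1/2$ for every unit vector ${\bf e}$. Such lists exist for any $\alpha>0$: take one normal from each cell of a fine equal-area partition of the sphere.

(iv) {\it Let $\rho\le1.208$ and fix a list with sufficiently small $\alpha$. There is $T_->0$ such that, for all sufficiently large cubes and all $T<T_-$,}
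\begin{equation}
\bar\gamma<-0.84\,\rho . \label{low}
\end{equation}
{\it At $\rho=1.204$, $\bar\gamma$ is thus below $-1$ at low temperature and, by (ii), positive at high temperature.}

We first bound the bulk energy. Let $\rho_0=\sqrt{1.46}>1.208$. Take the coarsest fcc lattice that fits the cube and has site density at least $\rho_0$. Occupy its sites independently so that the mean densities are $0.8\rho_0$ and $0.2\rho_0$. Let $Q$ be this state with probability $\rho/\rho_0$, and the empty box otherwise.

As the cube grows, the vacancy fraction vanishes. The first three shells then have $r^{-6}=0.73$, $0.73/8$ and $0.73/27$, with $6$, $3$ and $12$ pairs per particle. No pair energy is positive. In the first shell the AA, AB and BB energies are below $-0.77$, $-0.90$ and $-0.43$. In the second the AA and AB energies are below $-0.31$ and $-0.11$, and in the third the AA energy is below $-0.088$. With pair probabilities $0.64$, $0.32$ and $0.04$, the energy per particle is below $-6.16$. For large cubes and small $T$, Eq.~(\ref{jitter}) therefore gives
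\begin{equation}
\langle U\rangle\le-6.1\,\bar N. \label{energy}
\end{equation}

Next we relate $\bar w$ to this energy. Let $\ell$ be the point where $\varphi$ changes sign, $1<\ell<1.001$, and set $v_{ab}=(\ell-r)u_{ab}$. We claim that every configuration obeys
\begin{equation}
\sum_{i<j}v_{ij}\ge-13.6\,N_{\rm B}. \label{v}
\end{equation}
Both factors of $v_{\rm AA}$ change sign at $\ell$, so $v_{\rm AA}\ge0$. The other two functions are negative only for $\sigma_{ab}\ell<r<\ell$. There $v_{\rm BB}\ge-0.06\ell$.

For AB pairs we use $4(s^{-6}-s^{-12})\le5(s-0.89)$ for $s\ge1$. On $[1,1.09]$ the left side is concave, and its tangent at $s=1.07$ (value $0.8893$, slope $4.972$) lies below the right side. Beyond $1.09$ the right side exceeds $1$, which is the maximum of the left side. With $s=r/0.8$, the negative part of $v_{\rm AB}$ is thus at most
\[
6(1.252-s)(s-0.89)\le6\,(0.181)^2<0.2 .
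\]

Now apply the deletion argument that led to Eq.~(\ref{stab}). It raises neither $\sum v_{ij}$ nor $N_{\rm B}$. A member of the closest remaining pair has energy at least
\[
\min_{ab}v_{ab}(\delta)-0.2\,(1+2\ell/\delta)^3 .
\]
At $\delta=0.65$ we have $(1+2\ell/\delta)^3<68$, while the first term exceeds $18$ even if $\varphi_0$ is dropped. As $\delta$ decreases, this lower bound on the first term grows faster than $\delta^{-3}$, and the packing factor grows more slowly. Since the energy must be negative, $\delta>0.65$. Each B particle then has fewer than $68$ neighbors within $\ell$. Every negative term is at least $-0.2$ and involves a B particle, which proves Eq.~(\ref{v}).

Equations~(\ref{energy}) and (\ref{v}) give
\[
\Big\langle\sum_{i<j}r_{ij}u_{ij}\Big\rangle\le\ell\langle U\rangle+2.72\bar N\le-3.38\bar N .
\]
We average Eq.~(\ref{w}) over the list and use $\sum r_{ij}|u_{ij}|\le CM$, which gives $\bar w\le-1.69\rho+C\alpha$. By Eq.~(\ref{energetic}),
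\[
\bar\gamma\le-0.845\rho+C\alpha+CT\ln(1/T),
\]
and Eq.~(\ref{low}) follows.

At low temperature the sign also changes with density, as was seen for a one-component crystal in Ref.~\cite{bh2015}. For $\alpha\le1/4$ we have $\overline{|{\bf n}\cdot{\bf r}|}\,u\ge r(u^+/4-u^-)$. The right side still obeys Eq.~(\ref{stab}) if $1$ is subtracted from it for $r<1$. At least $cN^2/V-N$ pairs are that close, so $\bar\gamma\ge\bar w/2\ge c\rho^2-C\rho$, with constants independent of $\rho$ and $T$. Hence $\bar\gamma>0$ above a fixed density, at all temperatures.

(v) {\it Slits of any finite width bracket the long-box value of $\gamma$.} For $m$ mobile layers at the bulk fugacities, the excess grand potential is $-E-T\ln[\lambda\hat K^{m+1}(\xi,\eta)]$. By Eq.~(\ref{add}) this is $\Delta F_\infty-T\ln(p_m/pp)$. The two walls may be taken from one bulk configuration at their actual separation, or from two independent configurations, as in the sandwich geometry of Ref.~\cite{gradenigo}. The respective averages are
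\begin{equation}
2A\gamma-TD(p_m\|pp),\qquad 2A\gamma+TD(pp\|p_m). \label{slit}
\end{equation}
Both relative entropies are non-negative. They are also non-increasing in $m$, by data processing along the Markov chain of layers.

{\it{\underline{Conclusion.-}}} The excess free energy at a frozen wall is fixed by the bulk distribution of the particles within one interaction range of a plane. Its entropic part, $TI/2$, is strictly positive. A negative $\gamma$ arises when the attraction across the plane outweighs this cost, and we have proved that this happens in the KA mixture on cooling.

Our estimates do not locate the temperature of the sign change or predict the value at $T=0.53$. The low-temperature bound~(\ref{low}) concerns full equilibrium and an average over orientations. Equation~(\ref{main}), and with it the impossibility of an entropy gain, holds for each orientation and for the metastable liquid as well.

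A non-zero $\gamma$ is thus compatible with mobile particles that have exactly the bulk statistics, and by itself it is no objection to frozen walls as probes of bulk correlations. Combined with the pair distribution functions, a measurement of $\gamma$ yields a many-body property of the bulk liquid, the mutual information $I=(2\gamma-w)/T$.

\end{document}
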